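\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\def\Irr{{\rm Irr}}
\def\AGL{\mathrm{AGL}}
\def\Ric{\mathrm{Ric}}
\def\diam{\mathrm{diam}}
\def\dist{\mathrm{dist}}
\def\vol{\mathrm{vol}}
\def\tr{\mathrm{tr}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}

\title{On eigenvalue sets and diameters \\ of closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The eigenvalue set of a closed Riemannian manifold lists the eigenvalues
of its Laplacian without their multiplicities.
We show that, under a lower Ricci bound, this set bounds the diameter.
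It follows that only finitely many closed hyperbolic $n$-manifolds
(orientable if $n = 2$) have a given eigenvalue set,
which answers a question of Leininger, McReynolds, Neumann and Reid.
\end{abstract}

\section{Introduction}\label{sect:intro}

Let $M$ be a closed connected Riemannian manifold of dimension $n \geq 2$,
and let $\Delta \geq 0$ be its Laplace operator.
The \emph{eigenvalue set}
\[
   E(M) := \{ 0 = \mu_0 < \mu_1 < \mu_2 < \cdots \}
\]
consists of the eigenvalues of $\Delta$, each taken once.
We write $\lambda_0 \leq \lambda_1 \leq \cdots$ for the list in which they
are repeated according to multiplicity, and we put
$k_M(\Lambda) := |E(M) \cap [0, \Lambda]|$.
Manifolds with the same eigenvalue set are called
\emph{eigenvalue equivalent}.
Two facts are immediate:

\begin{itemize}
\item
    $\lambda_k \leq \mu_k$ holds for all $k$,
\item
    $E(Y) \subseteq E(M)$ holds if $M$ is a finite Riemannian cover of $Y$.
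\end{itemize}

An equivalence class can be infinite.
For example, the eigenvalues of the flat torus
$(\R/2\pi\Z)^4 \times \R/\frac{2\pi}{m}\Z$ are the numbers
$a^2 + b^2 + c^2 + d^2 + m^2 e^2$ with $a, \ldots, e \in \Z$.
By Lagrange's theorem, its eigenvalue set is $\{0, 1, 2, \ldots\}$
for every positive integer $m$.

Leininger, McReynolds, Neumann and Reid~\cite{LMNR} constructed
eigenvalue equivalent closed hyperbolic manifolds
with arbitrarily large volume ratio.
They asked whether there is an \emph{infinite} set of pairwise
eigenvalue equivalent closed hyperbolic $n$-manifolds.
If the multiplicities are prescribed as well then the answer is no;
for surfaces this is McKean's theorem~\cite{McKean}.
But in that situation Weyl's law determines the volume,
and Cheng's theorem~\cite{Cheng} bounds the diameter.
Both count eigenvalues with multiplicity.

We will show that the answer is no also without multiplicities
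(Theorem~\ref{thm:finite}; surfaces are taken to be orientable).
The main step is that Cheng's bound holds, up to constants,
for the \emph{distinct} eigenvalues:
If $\Ric \geq -(n-1)K$ with $K \geq 0$ then
\[
   \sqrt{\mu_k} \;\leq\; 4 (n-1) \sqrt{K} + \frac{15 k + 28 n}{\diam(M)}
\]
holds for all $k$ (Theorem~\ref{thm:main}).
No assumption on the volume or the injectivity radius is needed.
We know of no earlier answer to the question.
The companion question in~\cite{LMNR}, on sets of lengths of closed
geodesics, is not settled here.

A finite analogue appears in the work of Breuer, H\'ethelyi, Horv\'ath and
K\"ulshammer~\cite{BHHK} on Frobenius graphs.
There one keeps track of which characters occur and forgets how often,
and one connects the vertices of the resulting graph by means of
the powers of a single operator, following Burnside.
The wave operator of a manifold plays a similar role here.
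The rich subgroups of~\cite{BHHK} supply the examples that show
how much is lost with the multiplicities.

Section~\ref{sect:rich} treats the finite analogue and its relation to
coverings,
Section~\ref{sect:bound} proves the inequality above,
and Section~\ref{sect:hyperbolic} derives the finiteness theorem
and discusses how short an interval of eigenvalues suffices.
Section~\ref{sect:examples} contains examples.

\section{Frobenius graphs and coverings}\label{sect:rich}

Let $H$ be a subgroup of a finite group $G$.
The \emph{Frobenius graph} $\Gamma(G, H)$ has the vertex set
$\Irr(G) \sqcup \Irr(H)$, and $\chi \in \Irr(G)$ is joined to the
constituents of its restriction $\chi_H$.
The operator $U$ in the following proof is the one used in
\cite[Proposition~2.1]{BHHK}, see also \cite[Section~6]{BKK}.
The argument is that of Burnside and Brauer~\cite{Brauer}.
We recall it because Section~\ref{sect:bound} imitates it.

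\begin{prop}\label{prop:burnside}
Suppose that the permutation character $1_H^G$ takes exactly $k$ values.
Then any two characters in $\Irr(G)$ that lie in the same component of
$\Gamma(G, H)$ have distance at most $2(k-1)$.
\end{prop}

\begin{proof}
Consider the operator $U \colon \alpha \mapsto (\alpha_H)^G = \alpha \cdot 1_H^G$
on class functions.
For $\chi, \chi' \in \Irr(G)$, the number $[U^m \chi, \chi']$ is nonzero
precisely when there is a walk of length $2m$ from $\chi$ to $\chi'$.
If $z_0, \ldots, z_{k-1}$ are the values of $1_H^G$ then
$\prod_j (U - z_j) = 0$.
Thus every power of $U$ is a linear combination of $U^0, \ldots, U^{k-1}$,
and a shortest walk has $m \leq k-1$.
\end{proof}

\begin{definition}[{\cite[Definition~2.7]{BHHK}}]
A proper subgroup $H$ of $G$ is \emph{rich} if every $\chi \in \Irr(G)$
is a constituent of $1_H^G$.
\end{definition}

More on rich subgroups can be found in~\cite{BHKS}.
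Part~(i) of the next result is the variant of Sunada's
method~\cite{Sunada} that is used in~\cite{LMNR}.
For $J = 1$, part~(ii) is essentially \cite[Proposition~4.1]{BHHK}.

\begin{prop}\label{prop:cover}
Let $X \to Y$ be a normal Riemannian covering of closed connected manifolds,
with deck group $G$.
Let $H, J \leq G$ be such that $1_H^G$ and $1_J^G$ have the same
irreducible constituents. Then the following hold:

\begin{itemize}
\item[(i)]
   $E(X/H) = E(X/J)$.
   In particular, $E(X/H) = E(X)$ if $H$ is rich.
\item[(ii)]
   $\vol(X/J) \leq \vol(X/H)^2 / \vol(Y)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) A number $\mu$ lies in $E(X/H)$ if and only if the $\mu$-eigenspace of $X$
contains a nonzero $H$-fixed vector.
By Frobenius reciprocity, this means that the character of this eigenspace
has a constituent in common with $1_H^G$.

(ii) Let $S$ be the common set of constituents.
Each $\chi \in S$ occurs at most $\chi(1)$ times in $1_J^G$
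and at least once in $1_H^G$.
Hence
\[
   [G:J] \leq \sum_{\chi \in S} \chi(1)^2
         \leq \Bigl( \sum_{\chi \in S} \chi(1) \Bigr)^2 \leq [G:H]^2 .
   \qedhere
\]
\end{proof}

Thus this construction cannot yield an infinite class over a fixed base $Y$.
However, different characters may share eigenvalues,
and the question in~\cite{LMNR} also concerns manifolds that do not cover
a common base.
So we have to apply Burnside's argument to the manifold itself.

\section{The diameter bound}\label{sect:bound}

Throughout this section, $M$ is closed and connected,
$D := \diam(M)$, and $\Ric \geq -(n-1)K$ with $K \geq 0$.
We put $a := (n-1)\sqrt{K}$.
Norms and inner products are those of $L^2(M)$,
and $1_A$ is the indicator function of a set $A \subseteq M$.

The role of $U$ will be played by $\cos(\tau \sqrt{\Delta - \Lambda})$,
which moves supports by at most $\tau$.
This operator has infinitely many eigenvalues,
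but those coming from $[\Lambda, \infty)$ lie in $[-1, 1]$,
where they do no harm.
It is also not positivity preserving,
and we will take the missing positivity from the resolvent of $\Delta$.
The use of finite propagation speed for functions of $\Delta$ goes back to
Cheeger, Gromov and Taylor~\cite{CGT}.
Heat and wave operators have been used in~\cite{CGY,FT} to bound the
$\lambda_k$ in terms of distances, in analogy with graphs.

\begin{definition}
Let $T > 0$.
An entire function $F$ has \emph{range $T$} if $F$ is bounded on $[0, \infty)$
and there is a constant $C$ with $|F(\xi^2)| \leq C e^{T|\xi|}$
for all $\xi \in \mathbb{C}$.
\end{definition}

Ranges add when functions are multiplied,
and they are preserved when a constant is added.
For $\Lambda \geq 0$ and $t > 0$, the entire function
$\lambda \mapsto \cos(t \sqrt{\lambda - \Lambda})$ has range $t$,
because $|\xi^2 - \Lambda|^{1/2} \leq |\xi| + \sqrt{\Lambda}$.

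\begin{lem}\label{lem:propagation}
Let $F$ have range $T$, let $\kappa > 0$,
and let $A, B \subseteq M$ be open sets with $\dist(A, B) > T$.
Then $u := \kappa^2 (\Delta + \kappa^2)^{-1} 1_B$ satisfies
\[
   F(-\kappa^2) \, \langle u, 1_A \rangle = \langle F(\Delta) u, 1_A \rangle .
\]
\end{lem}

\begin{proof}
The function $Q(\lambda) := (F(-\kappa^2) - F(\lambda))/(\lambda + \kappa^2)$
is entire.
Moreover, $\xi \mapsto Q(\xi^2)$ is even, is of exponential type at most $T$,
and is $O(\xi^{-2})$ on the real line.
By the Paley--Wiener theorem, there is $\eta \in L^2[-T, T]$ with
$Q(\xi^2) = \int_{-T}^{T} \eta(t) \cos(t \xi) \, dt$.
Therefore
\[
   \langle Q(\Delta) 1_B, 1_A \rangle
   = \int_{-T}^{T} \eta(t) \,
     \langle \cos(t \sqrt{\Delta}) 1_B, 1_A \rangle \, dt .
\]
Solutions of the wave equation on $M$ propagate with speed at most $1$,
so the integrand vanishes.
Since $\kappa^2 Q(\Delta) 1_B = F(-\kappa^2) u - F(\Delta) u$,
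the claim follows.
\end{proof}

The curvature hypothesis enters only through the next lemma.

\begin{lem}\label{lem:resolvent}
Let $L > 0$ with $L \geq 4a$, put $\kappa := 3L/4$ and $R := 4(n-1)/L$,
and suppose that $R \leq D$.
If $B$ is an open ball of radius $R$ then
$u := \kappa^2 (\Delta + \kappa^2)^{-1} 1_B$ satisfies
\[
   u \geq \frac{1}{3n} \, e^{-(L+a)(D-R)}
\]
everywhere on $M$.
\end{lem}

\begin{proof}
Let $r$ be the distance from the centre of $B$, and put $h(r) := (n-1)/r + a$.
We use the Laplacian comparison theorem in its weak form,
see \cite[Chapter~I, \S~1]{SY}.
Since $\coth x \leq 1 + 1/x$, it gives
\begin{equation}\label{eq:comparison}
   - \int_M \langle \nabla r, \nabla \varphi \rangle
   \leq \int_M h(r) \, \varphi
\end{equation}
for every Lipschitz function $\varphi \geq 0$.
Put $s := L + a$ and $c := 1/(3n)$, and define
\[
   g(r) :=
   \begin{cases}
      c \left( 1 + \dfrac{s (R^2 - r^2)}{2R} \right) & \text{for } r \leq R, \\[2mm]
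      c \, e^{-s(r-R)}                              & \text{for } r \geq R.
   \end{cases}
\]
Then $g$ is continuously differentiable,
and $-g'$ is nonnegative and Lipschitz.
Let $w := g(r)$.
Applying~(\ref{eq:comparison}) to $-g'(r) \varphi$, we obtain
\begin{equation}\label{eq:weak}
   \int_M \bigl( \langle \nabla w, \nabla \varphi \rangle
                 + \kappa^2 w \varphi \bigr)
   \leq \int_M q(r) \, \varphi ,
   \qquad q := -g'' - h g' + \kappa^2 g .
\end{equation}
We claim that $q(r) \leq \kappa^2 1_B$ almost everywhere.

\textit{Case 1:} $r > R$.

Here $h(r) \leq h(R) = L/4 + a = s - \kappa$.
Thus $q = (-s^2 + h s + \kappa^2) g \leq (\kappa^2 - s \kappa) g \leq 0$.

\textit{Case 2:} $r < R$.

Here $-g'' - h g' = c \, (s/R)(n + a r)$.
From $a \leq L/4$ we get $s \leq 5L/4$ and $aR \leq n-1$.
Hence
\[
   \frac{s}{R} (n + a r) \leq \frac{5 L^2}{16} \cdot \frac{2n-1}{n-1}
   \leq \frac{15 L^2}{16} = \frac{5}{3} \kappa^2 .
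\]
Also $g \leq c \, (1 + sR/2) \leq c \, (1 + \frac{5}{2}(n-1))$.
Thus $q \leq c \, \kappa^2 (\frac{5}{2} n + \frac{1}{6}) \leq \kappa^2$,
and the claim is proved.

The function $u$ is of class $C^1$, by elliptic regularity,
and $(\Delta + \kappa^2) u = \kappa^2 1_B$.
We subtract the weak form of this equation from~(\ref{eq:weak})
and take $\varphi := \max(w - u, 0)$.
This yields $\int_M (|\nabla \varphi|^2 + \kappa^2 \varph) \leq 0$.
Hence $u \geq w \geq g(D)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $M$ be a closed connected Riemannian manifold of dimension $n \geq 2$
with $\Ric \geq -(n-1)K$, where $K \geq 0$.
Then its distinct eigenvalues satisfy
\[
   \sqrt{\mu_k} \;\leq\; 4 (n-1) \sqrt{K} + \frac{15 k + 28 n}{\diam(M)}
\]
for all $k \geq 0$.
\end{thm}

\begin{proof}
Put $L := \sqrt{\mu_k}$.
We have to show that $LD \leq 4aD + 15k + 28n$.
We may assume that $L > 4a$ and $LD > 8(n-1) + 3k$.
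Let $\kappa$ and $R$ be as in Lemma~\ref{lem:resolvent}, and put $\tau := 3/L$.
Then $t_0 := D - 2R - k\tau$ is positive.
We fix $t$ with $0 < t < t_0$, and we define
\[
   z(\lambda) := \cos\bigl(\tau \sqrt{\lambda - L^2}\bigr), \qquad
   F(\lambda) := \cos\bigl(t \sqrt{\lambda - L^2}\bigr)
      \prod_{j=0}^{k-1} \frac{z(\lambda) - z(\mu_j)}{1 + z(\mu_j)} .
\]
The function $F$ has range $T := t + k\tau < D - 2R$.

For $j < k$, we have $z(\mu_j) = \cosh(\tau \sqrt{L^2 - \mu_j}) \in [1, \cosh 3]$.
For $\lambda \geq L^2$, every factor of $F(\lambda)$ has absolute value
at most $1$.
Since $F$ vanishes at all eigenvalues below $L^2$, it follows that
\begin{equation}\label{eq:small}
   \| F(\Delta) \| \leq 1 .
\end{equation}
On the other hand, $\kappa^2 + L^2 = (5L/4)^2$, so that
\[
   z(-\kappa^2) = \cosh(15/4) > 21.2 > 1 + 2 \cosh 3 \geq 1 + 2 z(\mu_j) .
\]
Thus each of the $k$ quotients in $F(-\kappa^2)$ is at least $1$, and
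\begin{equation}\label{eq:large}
   F(-\kappa^2) \geq \cosh(5Lt/4) \geq \tfrac{1}{2} e^{5Lt/4} .
\end{equation}

Choose two points at distance $D$,
and let $A$ and $B$ be the open balls of radius $R$ around them,
named in such a way that $\vol(B) \leq \vol(A)$.
Then $\dist(A, B) \geq D - 2R > T$.
The function $u := \kappa^2 (\Delta + \kappa^2)^{-1} 1_B$ satisfies
$\|u\| \leq \|1_B\| \leq \|1_A\|$.
By Lemma~\ref{lem:propagation} and~(\ref{eq:small}),
\[
   F(-\kappa^2) \, \langle u, 1_A \rangle
   = \langle F(\Delta) u, 1_A \rangle \leq \|1_A\|^2 = \vol(A) .
\]
We insert~(\ref{eq:large}) and the bound of Lemma~\ref{lem:resolvent},
and divide by $\vol(A)$. This gives
\[
   \tfrac{5}{4} L t \leq (L + a)(D - R) + \log(6n) .
\]
Now let $t$ tend to $t_0$.
Since $LR = 4(n-1)$, $L\tau = 3$ and $\log(6n) \leq n+1$, we obtain
\[
   \tfrac{5}{4} \bigl( LD - 8(n-1) - 3k \bigr)
   \leq LD + aD - 4(n-1) + n + 1 ,
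\]
that is, $LD \leq 4aD + 15k + 28n - 20$.
\end{proof}

We arrive at the Riemannian counterpart of Proposition~\ref{prop:burnside}.

\begin{cor}\label{cor:diameter}
Let $M$ be a closed connected Riemannian manifold of dimension $n \geq 2$
with $\Ric \geq -(n-1)$,
and put $\Lambda_n := (4n-3)^2$. Then
\[
   \diam(M) < 15 \, k_M(\Lambda_n) + 28 n .
\]
\end{cor}

\begin{proof}
For $k := k_M(\Lambda_n)$, we have $\sqrt{\mu_k} > 4(n-1) + 1$.
Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
Cheng~\cite{Cheng} proved that
$\lambda_k \leq \frac{1}{4}(n-1)^2 K + C_n k^2/D^2$.
Since $\lambda_k \leq \mu_k$,
Theorem~\ref{thm:main} contains this estimate, apart from the constants.
The order $k/D$ in the theorem cannot be improved,
because the unit sphere has $D = \pi$ and $\mu_k = k(k+n-1)$.
\end{rem}

\section{Hyperbolic manifolds}\label{sect:hyperbolic}

A hyperbolic manifold is a complete connected Riemannian manifold
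of constant curvature $-1$.
We start with a statement that allows variable curvature.

\begin{prop}\label{prop:diffeo}
Let $n \geq 2$ and $k \geq 1$.
The closed connected $n$-manifolds $M$ with sectional curvatures in $[-1, 0)$
and with $k_M(\Lambda_n) \leq k$ fall into finitely many diffeomorphism types.
If $n \geq 3$ then only finitely many of them are hyperbolic, up to isometry.
\end{prop}

\begin{proof}
The diameters are bounded above, by Corollary~\ref{cor:diameter}.
The volumes are bounded below by a positive constant that depends only on $n$,
by the theorem of Margulis and Heintze (see~\cite{Gromov}).
By Cheeger's finiteness theorem~\cite{Cheeger,Peters},
a two-sided curvature bound, an upper diameter bound and a lower volume bound
leave only finitely many diffeomorphism types.
For $n \geq 3$, diffeomorphic closed hyperbolic $n$-manifolds are isometric,
by Mostow rigidity~\cite{Mostow}.
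\end{proof}

\begin{thm}\label{thm:finite}
Let $n \geq 2$ and $E \subseteq \R$.
Up to isometry, there are only finitely many closed hyperbolic $n$-manifolds
$M$, orientable if $n = 2$, with $E(M) = E$.
\end{thm}

\begin{proof}
We may assume that $E = \{\mu_0 < \mu_1 < \cdots\}$ is an eigenvalue set.
For $n \geq 3$, the result is contained in Proposition~\ref{prop:diffeo}.

Let $n = 2$.
By Corollary~\ref{cor:diameter}, all surfaces in question have diameter
at most some $D$ that depends only on $E$.
If $M$ has genus $g$ then
\begin{equation}\label{eq:area}
   4\pi(g-1) = \vol(M) \leq 2\pi(\cosh D - 1),
\end{equation}
so we may fix $g$.
Let $\ell$ be the length of a shortest closed geodesic of $M$.
By the collar theorem \cite[Theorem~4.1.1]{Buser},
some point has distance $b$ from this geodesic,
where $\sinh(b) \sinh(\ell/2) = 1$.
Since $b \leq D$, the injectivity radius $\ell/2$ is at least some
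$\varepsilon > 0$ that depends only on $E$.

By a theorem of Buser and Courtois~\cite{BC},
there is an integer $m = m(g, \varepsilon)$ such that,
for closed orientable hyperbolic surfaces of genus $g$ and injectivity radius
at least $\varepsilon$,
the numbers $\lambda_0, \ldots, \lambda_m$ determine all $\lambda_j$.
In our situation, $\lambda_0, \ldots, \lambda_m$ lie in the finite set
$\{\mu_0, \ldots, \mu_m\}$.
Hence only finitely many sequences $(\lambda_j)_{j \geq 0}$ occur.
By McKean's theorem~\cite{McKean},
each of them belongs to only finitely many surfaces.
\end{proof}

\subsection{Shorter intervals}

For hyperbolic manifolds, one may replace $\Lambda_n$ by any number
greater than $\rho^2$, where $\rho := (n-1)/2$,
at the cost of losing the explicit bound.
We write $\sigma(N)$ for the spectrum of the Laplacian on $L^2(N)$.
We use the following standard facts.

\begin{itemize}
\item[(a)]
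   There is $\varepsilon_n > 0$ such that every hyperbolic $n$-manifold $N$
   has points of injectivity radius at least $\varepsilon_n$,
   which we call \emph{thick}.
   The volume of $N$ is finite if and only if the set of thick points
   is compact \cite[Chapter~D]{BP}.
\item[(b)]
   Every sequence $(N_i, x_i)$ of hyperbolic $n$-manifolds with thick base
   points has a subsequence that converges geometrically to a hyperbolic
   manifold $(N', x')$ \cite[Chapter~E]{BP}.
   This means that every compact piece of $N'$ containing $x'$ embeds in $N_i$
   for large $i$, with $x' \mapsto x_i$,
   in such a way that the induced metrics converge smoothly.
   If $\diam(N_i) \to \infty$ (infinite values are allowed) then $N'$ is
   noncompact.
\item[(c)]
   We have $\min \sigma(N) \leq \rho^2$ if $N$ is noncompact~\cite{Cheng}.
   If, in addition, $N$ has finite volume then it has a cusp,
   and $[\rho^2, \infty) \subseteq \sigma(N)$.
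\end{itemize}

\begin{lem}\label{lem:limit}
In the situation of~(b), let $\mu \in \sigma(N')$.
Then the distance from $\mu$ to $\sigma(N_i)$ tends to $0$ along the
subsequence.
If all $N_i$ are equal to the same manifold $N$
and $x_i$ tends to infinity in $N$
then $\mu$ lies in the essential spectrum of $N$.
\end{lem}

\begin{proof}
Let $\delta > 0$.
Since $N'$ is complete, there is $f \in C_c^\infty(N')$ with
$\|(\Delta - \mu) f\| < \delta \|f\|$.
For large $i$, the same inequality holds for the copy of $f$ on $N_i$.
This proves the first assertion.
In the second case, the supports of these copies leave every compact subset
of $N$, and Weyl's criterion applies.
\end{proof}

\begin{lem}\label{lem:infinite}
Let $N$ be a noncompact hyperbolic $n$-manifold, and let $\Lambda > \rho^2$.
Then $\sigma(N) \cap [0, \Lambda)$ is infinite.
\end{lem}

\begin{proof}
Let $N$ be a counterexample for which $|\sigma(N) \cap [0, \Lambda)|$ is minimal.
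By~(c), the volume of $N$ is infinite,
and $\mu := \min \sigma(N)$ is smaller than $\Lambda$.
Being isolated in $\sigma(N)$, the number $\mu$ is an eigenvalue.
It is simple because it is the lowest one and $N$ is connected.
Thus $\mu$ is not in the essential spectrum of $N$.

By~(a), there are thick points $x_i$ that tend to infinity in $N$.
Let $N'$ be the limit of a subsequence of $(N, x_i)$.
Then $N'$ is noncompact,
and $\sigma(N') \subseteq \sigma(N) \setminus \{\mu\}$
by Lemma~\ref{lem:limit}.
This contradicts the choice of $N$.
\end{proof}

\begin{thm}\label{thm:threshold}
Let $n \geq 2$, $k \geq 1$ and $\Lambda > (n-1)^2/4$.
Then the closed hyperbolic $n$-manifolds $M$ with $k_M(\Lambda) \leq k$
have bounded diameter.
If $n \geq 3$ then there are only finitely many of them, up to isometry.
\end{thm}

\begin{proof}
Assume that there are such manifolds $M_i$ with $\diam(M_i) \to \infty$.
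By~(a) and~(b), a subsequence converges to a noncompact manifold $N'$.
By Lemma~\ref{lem:infinite}, there are $k+1$ different points in
$\sigma(N') \cap [0, \Lambda)$.
Lemma~\ref{lem:limit} shows that $k_{M_i}(\Lambda) \geq k+1$ for some $i$,
a contradiction.
The second assertion follows as in the proof of Proposition~\ref{prop:diffeo}.
\end{proof}

\begin{rem}
For $n = 2$, the constant $1/4$ in Theorem~\ref{thm:threshold} is best possible.
Hide and Magee~\cite{HM} found closed hyperbolic surfaces whose genus tends to
infinity and for which $\lambda_1$ tends to $1/4$.
For every $\Lambda < 1/4$, all but finitely many of them have $k_M(\Lambda) = 1$.
\end{rem}

\section{Examples}\label{sect:examples}

Let $Y$ be a closed hyperbolic $n$-manifold whose fundamental group maps onto
the free group of rank $2$.
Every closed orientable hyperbolic surface has this property,
and examples exist for all $n$, by~\cite{Lubotzky}.
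If $M$ is an $m$-sheeted cover of $Y$ then the heat kernel of $Y$ is a sum of
values of the heat kernel of $M$, which is positive.
Hence
\begin{equation}\label{eq:trace}
   k_M(\Lambda) \leq e^{\Lambda} \, \tr \, e^{-\Delta_M}
   \leq m \, e^{\Lambda} \, \tr \, e^{-\Delta_Y} .
\end{equation}

\begin{example}
Choose a smooth map $f \colon Y \to \R/\Z$ that is surjective on
fundamental groups, and let $M_m$ be the associated cyclic cover of degree $m$.
Then $f$ lifts to a surjection $M_m \to \R/m\Z$ with the same Lipschitz
constant.
Thus $\diam(M_m)$ grows at least linearly in $m$,
whereas $k_{M_m}(\Lambda_n) = O(m)$ by~(\ref{eq:trace}).
This shows that the linear bound in Corollary~\ref{cor:diameter}
has the correct order even for hyperbolic manifolds.
\end{example}

\begin{example}\label{expl:affine}
Let $q = 2^r$ with $r \geq 2$, and let $V$ be the translation subgroup of
$G := \AGL(1, q)$.
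The irreducible characters of $G$ are the $q-1$ linear characters of $G/V$
and one character whose restriction to $V$ is the sum of all nontrivial
characters of $V$.
Hence every proper subgroup of $V$ is rich in $G$,
cf.~\cite[Example~4.4]{BHHK}.
(Affine groups were also used in~\cite{LMNR}.)

Since $G$ is generated by two elements,
it is the deck group of a connected covering $X \to Y$.
Let $1 = H_0 < H_1 < \cdots < H_{r-1} < V$ be a chain of subgroups.
By Proposition~\ref{prop:cover}~(i), the $r$ manifolds in the tower
\[
   X = X/H_0 \to X/H_1 \to \cdots \to X/H_{r-1} =: M
\]
are eigenvalue equivalent, and their volumes are pairwise different.
So the finite number in Theorem~\ref{thm:finite} is not bounded
independently of $E$, as was already known from~\cite{LMNR}.
The degrees of $M$ and $X$ over $Y$ are $2(q-1)$ and $q(q-1)$.
Therefore
\[
   \vol(X) > \frac{\vol(M)^2}{4 \, \vol(Y)} ,
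\]
and Proposition~\ref{prop:cover}~(ii) is sharp up to a factor $4$.
Applying~(\ref{eq:trace}) to $M$, we also get
$k_X(\Lambda_n) = k_M(\Lambda_n) = O(\sqrt{\vol(X)})$.
\end{example}

\begin{rem}
Let $d(g)$ be the least number of distinct eigenvalues in $[0, 25]$
of a closed orientable hyperbolic surface of genus $g$.
By~(\ref{eq:area}), such a surface has diameter at least $\log g$.
Thus Corollary~\ref{cor:diameter} gives
\[
   d(g) > \frac{\log g - 56}{15}
\]
for all $g \geq 2$,
and Example~\ref{expl:affine} gives $d(g) = O(\sqrt{g})$ for infinitely many $g$.
We do not know the true order of $d(g)$.
\end{rem}

\begin{rem}
Our arguments say nothing about the set of lengths of closed geodesics.
For noncompact quotients, the corresponding finiteness statement is false:
Lakeland~\cite{Lakeland} found infinitely many subgroups of finite index
in the modular group that have the same set of traces.
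\end{rem}

\end{document}
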